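\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\tcal}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Quantum maps, automorphisms and the Egorov remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately a diffeomorphism of a compact quantized K\"ahler manifold can be implemented by unitary operators on the spaces $H^0(M,L^N)$. The best possible remainder in the Egorov formula has order $1$, $N^{-1/3}$, $N^{-1}$ or $0$, and we give the geometric criterion for each case. In particular, some non-symplectic maps can be quantized, with remainder $N^{-1/3}$ and no better, while some symplectic maps cannot be quantized at all. We also prove that every automorphism of the Toeplitz algebra is conjugation by a Toeplitz Fourier integral operator, with no hypothesis on order, continuity or $H^1(M)$. This answers a question of Zelditch. Examples are given on tori and Enriques surfaces.
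\end{abstract}

\maketitle

\section{Introduction}

A quantum map is a sequence of unitary operators $U_N$, indexed by the inverse Planck constant, which moves quantum observables as a map $\chi$ moves classical ones. On a compact K\"ahler manifold $M$ the observables are the Berezin--Toeplitz operators $T_N(f)$, and the requirement is the Egorov formula
\[
U_N^*T_N(f)U_N\approx T_N(f\circ\chi).
\]
Which maps can be quantized depends on the accuracy demanded. The purpose of this article is to find them at every accuracy.

Zelditch \cite{Z2} compared three notions of quantization of a symplectic map: by a Toeplitz Fourier integral operator, by an automorphism of the Toeplitz algebra $\tcal^*$, and by an automorphism of the symbol algebra $\tcal^*/\tcal^{-\infty}$. According to his main theorem \cite[Theorem 1.6]{Z2}, the first exists exactly when $\chi$ preserves the holonomy of the prequantum bundle, and the third always exists. The theorem also describes order preserving automorphisms of the symbol algebra, in the spirit of Duistermaat--Singer \cite{DS}, and gives an operator condition under which they act on $\tcal^*$. He asked whether this condition is equivalent to preservation of holonomy. He also pointed out that the quantum maps of Marklof--Rudnick \cite{MR} escape the holonomy obstruction because they satisfy the Egorov formula only to leading order.

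The picture we obtain is as follows.
\begin{itemize}
\item The leading order formula detects the volume form and a class in $K$-homology, torsion included. It does not detect the symplectic form.
\item The symplectic form is detected precisely when the remainder is $o(N^{-1/3})$.
\item The holonomy is detected precisely when the formula has a second term, of order $N^{-1}$.
\item All automorphisms of $\tcal^*$ come from holonomy preserving maps, so Zelditch's first two notions coincide.
\end{itemize}

\subsection{The Toeplitz set-up}

Let $M$ be a compact connected complex manifold of dimension $m\ge1$. Let $L\to M$ be a Hermitian holomorphic line bundle whose Chern connection $\nabla$ has curvature $-i\omega$, where $\omega$ is a K\"ahler form, and put $\mu=\omega^m/m!$. We write $\Pi_N$ for the orthogonal projection of $L^2(M,L^N)$ onto $\hcal_N=H^0(M,L^N)$, and set
\[
T_N(f)=\Pi_Nf\Pi_N,\qquad d_N=\dim\hcal_N,\qquad \tr=d_N^{-1}\Tr .
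\]
The index $N$ is often omitted. Estimates on operators refer to the operator norm. Hamiltonian vector fields are defined by $\omega(\cdot,X_f)=df$, and $\{f,g\}=X_fg$.

For $s\in\Z$, let $\tcal^s$ be the space of sequences $A_N\in\operatorname{End}\hcal_N$ with an asymptotic expansion $A_N\sim\sum_{j\ge0}N^{s-j}T_N(a_j)$, $a_j\in C^\infty(M)$. We call $A$ elliptic if $a_0$ vanishes nowhere. The Toeplitz algebra is $\tcal^*=\bigcup_s\tcal^s$, and $\tcal^{-\infty}$ is the ideal of $O(N^{-\infty})$ sequences. The standard facts (A1)--(A5) that we use are stated in the Appendix.

It costs nothing to consider a second pair $(M',L')$, whose objects carry a prime, and a diffeomorphism $\chi:M'\to M$.

\begin{defn}
A quantization of $\chi$ is a sequence of unitary operators $U_N:\hcal'_N\to\hcal_N$, defined for large $N$. Its remainder is
\[
R_N(f)=U_N^*T_N(f)U_N-T'_N(f\circ\chi).
\]
We say that $\chi$ is quantizable with remainder $O(\epsilon_N)$ if, for some quantization, $R_N(f)=O(\epsilon_N)$ for every $f\in C^\infty(M)$. The same convention applies to $o(\epsilon_N)$.
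\end{defn}

The map $\chi$ lifts to an isomorphism $\tilde\chi:L'\to L$ of Hermitian bundles with connection if and only if it is symplectic and preserves the holonomy of every loop \cite[Proposition 2.2]{Z2}. In that case we let $U_{\chi,N}$ be the unitary part of $\Pi_N\tilde\chi_*\Pi'_N$; this is the quantum map of \cite{Z1}. By a \emph{Toeplitz Fourier integral operator} associated to $\chi$ we mean a product $U_\chi B$, with $B$ an elliptic Toeplitz operator of order $0$.

\subsection{Statement of results}

\begin{thm}\label{MAIN}
Let $\chi:M'\to M$ be any diffeomorphism. In each item the three conditions are equivalent.
\begin{itemize}
\item[(i)] (a) $\chi$ is quantizable with remainder $o(1)$.

\noindent(b) $\chi$ is quantizable with remainder $O(N^{-1/3})$.

\noindent(c) $\chi^*\mu=\mu'$, $\chi^*c_1(L)=c_1(L')$ in $H^2(M',\Z)$, and $\chi$ pulls back the canonical spin$^c$ structure of $M$ to that of $M'$.
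\smallskip

\item[(ii)] (a) $\chi$ is quantizable with remainder $o(N^{-1/3})$.

\noindent(b) $\chi$ is quantizable with remainder $O(N^{-1})$.

\noindent(c) $\chi^*\omega=\omega'$, and $\chi^*c_1(L)=c_1(L')$ in $H^2(M',\Z)$.
\smallskip

\item[(iii)] (a) For some quantization and every $f$ there is $b_f\in C^\infty(M')$ with $R_N(f)=N^{-1}T'_N(b_f)+o(N^{-1})$.

\noindent(b) For some quantization, every $R(f)$ is a Toeplitz operator of order $-1$.

\noindent(c) $\chi$ is symplectic and preserves holonomy.
\smallskip

\item[(iv)] (a) $\chi$ is quantizable with remainder $o(N^{-1})$.

\noindent(b) $\chi$ is quantizable with remainder $0$.

\noindent(c) $\chi$ lifts to a biholomorphic isometry $L'\to L$.
\end{itemize}
\end{thm}

The main point is that the exponent $1/3$ in (i) and (ii) is the same. For instance, a volume preserving diffeomorphism isotopic to the identity is always quantizable with remainder $O(N^{-1/3})$, and this cannot be improved unless it is symplectic.

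\begin{thm}\label{AUT}
\begin{itemize}
\item[(i)] Every $\C$-algebra automorphism of $\tcal^*$ or of $\tcal^*/\tcal^{-\infty}$ is order preserving.
\item[(ii)] For every $\C$-algebra automorphism $\alpha$ of $\tcal^*$ there are a holonomy preserving symplectic map $\chi$ of $M$ and an elliptic $B\in\tcal^0$ such that, for all large $N$,
\[
\alpha(A)_N=(U_{\chi,N}B_N)^{-1}A_N\,(U_{\chi,N}B_N),\qquad A\in\tcal^*.
\]
If $\alpha$ commutes with adjoints, $B$ may be taken unitary.
\end{itemize}
\end{thm}

Together with (A5), this settles Zelditch's question.

\begin{cor}
A symplectic map is induced by an automorphism of $\tcal^*$ if and only if it preserves holonomy. In particular, the operator condition of \cite[Theorem 1.6(iv)]{Z2} is equivalent to preservation of holonomy.
\end{cor}

Let us place these results among earlier ones. The implication (c)$\Rightarrow$(b) of Theorem \ref{MAIN}(iii) is known \cite{BG,Z1,Ch2}, and that of (iv) is trivial. For order preserving automorphisms of pseudodifferential algebras, Mathai--Melrose \cite{MaMe} removed the hypothesis on $H^1$ from \cite{DS}, and Christianson \cite{Chr} proved a local semiclassical version. For unitary conjugations, a statement close to Theorem \ref{AUT}(ii) is asserted in \cite[Corollary 1.7]{Z2}. It is deduced there from \cite[Theorem 1.6(ii)]{Z2}, which fails when $H_1(M,\Z)$ has torsion (see \S\ref{EX}); we use neither statement.

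Ioos--Kazhdan--Polterovich \cite{IKP1} proved that quantizations of the sphere or the two-torus with Hilbert spaces of equal dimension are, under a dimension bound, conjugate up to $O(N^{-1})$. They conjectured such an equivalence on every closed symplectic manifold \cite[Conjecture 1.10]{IKP1}, and raised the case of non-isomorphic prequantum bundles in \cite[\S8.3]{IKP2}. Theorem \ref{MAIN}(ii) gives the exact criterion for K\"ahler quantizations, and \S\ref{EX} shows that the conjecture fails for them. Finally, the existence of quantizations with remainder $o(1)$ falls within the scope of Lin's uniqueness theorem for almost multiplicative maps into matrix algebras \cite[\S2]{Lin}. That theorem gives no rate, and we do not use it.

The obstructions are established in \S\ref{OBS}. We complete the proof of Theorem \ref{MAIN} for symplectic maps in \S\ref{SYMP}, and for volume preserving maps in \S\ref{VOL}. Theorem \ref{AUT} is proved in \S\ref{AUTS}. In \S\S\ref{OBS}--\ref{VOL} we use $\chi$ to identify $M'$ with $M$. Thus $\chi$ is the identity, and $M$ carries two sets of data.

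\section{\label{OBS}Obstructions to quantization}

\subsection{The volume form and the symplectic form}

\begin{prop}\label{CS}
If a quantization has remainder $o(1)$, then $\mu=\mu'$ as measures. If in addition $\omega\ne\omega'$, there are real $f_0,f_1,f_2$ and $c>0$ such that $\max_j\|R_N(f_j)\|\ge cN^{-1/3}$ for all large $N$.
\end{prop}

\begin{proof}
Since $d_N=d'_N$ and $\tr T(f)-\tr T'(f)\to0$, the first claim follows from (A2). For the second, choose real $f_j$ with
\[
\int f_0\big(\{f_1,f_2\}-\{f_1,f_2\}'\big)\,d\mu\ne0 .
\]
Put $E_j=R_N(f_j)$, $\epsilon=\max_j\|E_j\|$ and $A_j(t)=T'(f_j)+tE_j$. Consider the Chern--Simons type expression
\[
p(t)=\tr\big(A_0(t)[A_1(t),A_2(t)]\big).
\]
Since $A_j(1)=U^*T(f_j)U$, (A1) and (A2) give $|p(1)-p(0)|\ge c/N$ for large $N$.

Now $p$ is a cubic polynomial with leading coefficient $\tr(E_0[E_1,E_2])$, so
\[
p(1)-p(0)=\tfrac12\big(p'(0)+p'(1)\big)-\tfrac12\tr(E_0[E_1,E_2]).
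\]
By cyclicity of the trace, $p'(t)=\sum_{j\in\Z/3}\tr(E_j[A_{j+1}(t),A_{j+2}(t)])$. At $t=0$ and $t=1$ these commutators are $O(1/N)$. Hence $c/N\le C(\epsilon/N+\epsilon^3)$, which proves the claim.
\end{proof}

\subsection{The $K$-theoretic obstruction}

\begin{prop}\label{KTH}
If a quantization has remainder $o(1)$, then the two orientations agree, the two spin$^c$ structures agree, and $c_1(L)=c_1(L')$ in $H^2(M,\Z)$.
\end{prop}

\begin{proof}
Let $e_y(x)$ be a smooth projection valued matrix function of $(x,y)\in M\times M$, with range $E$. For large $N$, $T_N(e_y)$ is uniformly close to a projection. Its spectral subspaces for $(\frac12,\infty)$ form a vector bundle $\xi_N(e)$ over the second factor.

We claim that $[\xi_N(e)]=\pi_!([L^N][E])$, where $\pi_!$ is the $K$-theory push-forward along the first factor. Let $D_N$ be the Dirac operator of (A3). The odd operator
\[
\tilde D_y=e_yD_Ne_y+(1-e_y)D_N(1-e_y)
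\]
differs from $D_N\otimes1$ by $O(1)$. Hence it is bounded below by $c\sqrt N-C$ on odd forms. Its kernel is therefore even, and its non-zero spectrum has modulus at least $c\sqrt N-C$. By the Cauchy formula, its kernel projection $K_y$ is $\Pi_N\otimes1+O(N^{-1/2})$. As $K_y$ commutes with $e_y$, we get $K_ye_y=T_N(e_y)+O(N^{-1/2})$. But $K_ye_y$ projects onto the kernel of $D_N$ twisted by $E_y$. The claim follows from the families index theorem \cite{AS}.

Since $\|R_N(f)\|\le2\|f\|_\infty$, the remainder tends to zero uniformly on compact subsets of $C(M)$. Thus $\xi_N(e)\cong\xi'_N(e)$ for large $N$. So for each $z\in K^0(M\times M)$ and all large $N$,
\[
\pi_!([L^N]z)=\pi'_!([L'^N]z).
\]
The two $K$-orientations differ by a factor $\pm[\Theta]$, with $\Theta$ a line bundle. The sign is $+$ exactly when the orientations agree, and $\Theta$ is then the difference of the spin$^c$ structures. Take $z=\Delta_!1$, where $\Delta$ is the diagonal embedding, $K$-oriented by the unprimed structure. We obtain $[L^N]=\pm[\Theta\otimes L'^N]$ in $K^0(M)$. Comparing ranks shows that the sign is $+$. Comparing first Chern classes for two consecutive $N$ gives $c_1(L)=c_1(L')$ and $c_1(\Theta)=0$.
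\end{proof}

These two propositions prove (a)$\Rightarrow$(c) in Theorem \ref{MAIN}(i) and (ii).

\subsection{Holonomy}

Let $\gamma$ be an embedded loop, and let $h$ be the holonomy of $L$ along it. By the isotropic neighbourhood theorem, $\gamma$ has a neighbourhood $(\R/\Z)\times(-\delta,\delta)\times B^{2m-2}$ with the standard symplectic form. Cutting off the momentum coordinate gives a real $f\in C^\infty(M)$ which vanishes on $\gamma$. Its flow $\phi_t$ rotates a smaller connected neighbourhood $\Omega$ once along $\gamma$ in time $1$. Write $\langle g\rangle=\int_0^1g\circ\phi_t\,dt$.

\begin{lem}\label{TRACE}
There is a smooth, nowhere vanishing function $a$ on $\Omega$ with the following properties, for all $\varphi\in C_c^\infty(\Omega)$ and complex $g\in C^\infty(M)$.

\noindent(a) If $A=T(f)+N^{-1}T(g)+o(N^{-1})$, then $e^{-iNA}=O(1)$ and
\[
\tr\big(T(\varphi)e^{-iNA}\big)=h^N\int\varphi\,a\,e^{-i\langle g\rangle}d\mu+o(1).
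\]
(b) If $k\ge1$ and $A=T(f)+N^{-k-1}T(g)+O(N^{-k-2})$, then
\[
\tr\big(T(\varphi)(e^{-iNA}-e^{-iNT(f)})\big)=-iN^{-k}h^N\int\varphi\,a\,\langle g\rangle\,d\mu+o(N^{-k}).
\]
\end{lem}

\begin{proof}
Over $\Omega$, the prequantum lift of $\phi_1$ covers the identity and preserves the connection, so it is multiplication by a constant. The constant is $h$, because $f=0$ on $\gamma$. If $V$ is an operator on $\hcal_N$, then $\Tr(T(\varphi)V)=\int\varphi(x)V(x,x)\,d\mu$. So (A4) gives (a) for $A=T(f)$.

In general put $Y(t)=e^{itNT(f)}e^{-itNA}$. In case (a), the Egorov theorem in (A1) gives $Y'=-i(T(g\circ\phi_t)+o(1))Y$. By Gronwall's inequality, $Y(1)=T(e^{-i\langle g\rangle})+o(1)$. In case (b) the same computation gives $Y(1)=1-iN^{-k}T(\langle g\rangle)+O(N^{-k-1})$. Both formulas now follow from the case $A=T(f)$ and cyclicity of the trace.
\end{proof}

\begin{prop}\label{HOL}
Suppose that $\omega=\omega'$, and that there are invertible, not necessarily unitary, $V_N:\hcal'_N\to\hcal_N$ such that for every $f$
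\[
V_N^{-1}T_N(f)V_N=T'_N(f)+N^{-1}T'_N(b_f)+o(N^{-1}),\qquad b_f\in C^\infty(M).
\]
Then $L$ and $L'$ are isomorphic as Hermitian bundles with connection.
\end{prop}

\begin{proof}
Take $\gamma$ and $f$ as above. The number $\tr(T(\varphi)e^{-iNT(f)})$ is unchanged by conjugation with $V_N$. Lemma \ref{TRACE}(a), applied to both sets of data, gives
\[
h^N\int\varphi\,a\,d\mu=h'^N\int\varphi\,a'e^{-i\langle b_f\rangle}d\mu+o(1).
\]
Choose $\varphi$ so that the integral on the right is non-zero. Then $(h/h')^N$ converges, so $h=h'$. Embedded loops generate $H_1(M,\Z)$, so the flat bundle $L\otimes L'^{-1}$ has trivial holonomy.
\end{proof}

\section{\label{SYMP}Proof of Theorem \ref{MAIN} in the case of symplectic maps}

\begin{lem}\label{POLAR}
Let $W_N:\hcal'_N\to\hcal_N$ be invertible, with $W_N$ and $W_N^{-1}$ uniformly bounded. Then the quantization $U=W(W^*W)^{-1/2}$ satisfies $\|R_N(f)\|\le C\|T(f)W-WT'(f)\|$ for real $f$.
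\end{lem}

\begin{proof}
Let $\epsilon$ be the norm on the right. Using also the adjoint estimate, we find $[T'(f),W^*W]=O(\epsilon)$. By the Cauchy formula the same bound holds with $(W^*W)^{-1/2}$ in place of $W^*W$.
\end{proof}

\subsection{Proof of (ii)}

It remains to prove (c)$\Rightarrow$(b). We may assume that $L'=L$ as Hermitian bundles and $\nabla'=\nabla-i\beta$, where $\beta$ is real and closed. A gauge transformation of $L^N$ can change $N\beta$ by any closed form with periods in $2\pi\Z$. We may thus identify $L'^N$ with $L^N$ so that the connections differ by a one-form $\beta_N$ bounded uniformly in $N$. Put $W=\Pi_N\Pi'_N:\hcal'_N\to\hcal_N$.

We first check that $W$ is uniformly invertible. Fix $x\in M$. On a ball of radius $O(N^{-1/2})$ about $x$, the two systems of geodesic coordinates differ by $O(N^{-1})$. The two radially parallel frames differ by a factor $1+O(N^{-1/2})$, since $\beta_N$ is bounded. So the scaling limits $P_x,P'_x$ of (A2) hold in the same coordinates and frame. Both commute with the magnetic translations of $(T_xM,\omega)$, which act irreducibly on their ranges. Hence $P'_xP_xP'_x=w(x)P'_x$ for a continuous function $w$. We have $w>0$, because the two vacuum vectors are positive Gaussians and so are not orthogonal.

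By (A2), the kernel of $\Pi'\Pi\Pi'-w\Pi'$ is $o(N^m)$ at distance $O(N^{-1/2})$ from the diagonal, and is bounded everywhere by $CN^me^{-c\sqrt Nd(x,y)}$. Schur's test gives $W^*W=T'(w)+o(1)\ge c$. By symmetry, $WW^*\ge c$.

Next let $f$ be real, and let $\hat f=f+(iN)^{-1}\nabla_{X_f}$ be the Kostant--Souriau operator, which is symmetric. Let $u\in\hcal_N$. For a vector field $\bar Z$ of type $(0,1)$, the curvature identity gives
\[
\nabla_{\bar Z}(\hat fu)=(iN)^{-1}\nabla_{[\bar Z,X_f]}u .
\]
By the Bochner--Kodaira formula, $\|\nabla u\|\le C\sqrt N\|u\|$. So $\|\bar\partial\hat fu\|\le CN^{-1/2}\|u\|$, and (A3) yields $\|(1-\Pi)\hat fu\|\le CN^{-1}\|u\|$. Integration by parts gives $\Pi\nabla_{X_f}\Pi=-T(\operatorname{div}X_f^{1,0})$, as in \cite{Tu}. Therefore $\hat f\,\Pi=T(f)+O(N^{-1})$, and the same holds for the primed objects. Finally $\hat f-\hat f'=O(N^{-1})$, again because $\beta_N$ is bounded. Thus, modulo $O(N^{-1})$,
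\[
T(f)W\equiv\Pi\hat f\,\Pi'\equiv\Pi\hat f'\Pi'\equiv WT'(f),
\]
and Lemma \ref{POLAR} applies.

\subsection{Proof of (iii) and (iv)}

In (iii), (a) implies $\omega=\omega'$ by Proposition \ref{CS}, and then (c) by Proposition \ref{HOL}. The implication (c)$\Rightarrow$(b) is (A5), and (b)$\Rightarrow$(a) is clear.

In (iv) only (a)$\Rightarrow$(c) needs proof. By (iii) we may assume $(L,\nabla)=(L',\nabla')$. For real $f$, (A1) gives $T(f^2)-T(f)^2=\frac1{2N}T(|df|^2)+O(N^{-2})$. Conjugating by $U_N$, we see that $|df|^2$ is the same for the two metrics. So the metrics agree. Hence so do the complex structures, and the operators $\bar\partial=\nabla^{0,1}$.

\section{\label{VOL}Proof of Theorem \ref{MAIN} in the case of volume preserving maps}

It remains to prove (c)$\Rightarrow$(b) in (i). We identify $L'$ with $L$ as Hermitian bundles, so that $\Pi_N$ and $\Pi'_N$ act on the same space. By (A3) and the index theorem, $d_N=d'_N$ for large $N$. Put
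\[
r=N^{-1/3},\qquad \nu=N^mr^{2m}.
\]
Up to a constant, $\nu$ is the number of quantum states in a ball of radius $r$.

We will show that $\Pi$ and $\Pi'$ are equivalent in an algebra of operators which move supports by $O(r)$. First we compare their $K$-theory classes modulo classes that are localized in cells of size $r$. Then we remove this ambiguity using $\mu=\mu'$, and finally we pass from stable equivalence to equivalence. The index we use is a version of Roe's \cite{Roe}.

\subsection{Algebras of local operators}

Regular subdivision of a fixed fine smooth triangulation gives, for each $s\in(0,1]$, a triangulation of $M$ whose top simplices are uniformly bi-Lipschitz to a regular simplex of side $s$. We call them \emph{cells} at scale $s$. The \emph{skeleton} is the union of their boundaries.

Let $\mathbb H=L^2(M)\otimes\ell^2$. Spaces of sections of Hermitian bundles, and finite sums of copies of $\mathbb H$, are placed in $\mathbb H$ by measurable fibrewise isometries. The choice does not affect the equivalence classes below. An operator $A$ has \emph{propagation} at most $R$ if $1_SA1_{S'}=0$ whenever $d(S,S')>R$.

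Consider an index set $I$, scales $s_i\in(0,1]$ and densities $\rho_i\ge s_i^{-2m}$. All estimates are uniform in $i$, which we usually omit. Let $\fD$ be the norm closure of the algebra of bounded families $(A_i)$ of operators on $\mathbb H$ with propagation $O(s_i)$. Let $\fA=\fA(s,\rho)$ be the closure of the set of such families which also satisfy
\[
\rank(1_\sigma A_i)=O(\rho_is_i^{2m})\quad\text{for all cells }\sigma\text{ at scale }s_i .
\]
Then $\fD$ is a $C^*$-algebra and $\fA$ is an ideal in it. We need two cases:
\[
\fA_s=\fA(s,s^{-2m}),\qquad \fB=\fA(r,N^m)\ \text{ with }I=\{N\ge N_0\}.
\]
We will increase $N_0$ finitely many times. Murray--von Neumann equivalence is written $\sim$.

Let $\fD^\at$ and $\fA^\at$ be the subalgebras of elements commuting with every $1_\sigma$. The map $\mathbb E(A)=\sum_\sigma1_\sigma A1_\sigma$ is a contraction of $\fA$ onto $\fA^\at$. A projection $Q\in\fA^\at$ is called \emph{atomic}. Its rank in each cell is $O(\rho s^{2m})$, as one sees by approximating it within distance $<1$. We use the following evident principle.

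\smallskip
\noindent(M) \emph{Suppose that the ranges of two projections have orthonormal bases whose vectors have supports of diameter $O(s)$, with $O(\rho s^{2m})$ supports meeting any cell. If there is a bijection between the bases which displaces supports by $O(s)$, then the projections lie in $\fA$ and are equivalent.}
\smallskip

Given finitely many $A$ in the defining dense subalgebra of $\fA$, the ranges of the $1_\sigma A$ and $1_\sigma A^*$ span the range of an atomic $Q$ with $QAQ=A$. So $\fA$ and $\fA^\at$ have an approximate unit of atomic projections. Consequently the image $K^\at\subset K_0(\fA)$ of $K_0(\fA^\at)$ is generated by atomic projections. Moreover, $[P]=[P']$ in $K_0(\fA)$ if and only if $P\oplus Z\sim P'\oplus Z$ for some atomic $Z$.

Call integers $c_{N,i}$ \emph{admissible weights} if
\begin{equation}\label{ADM}
s_i=O(r)\ \text{ whenever }c_{N,i}\ne0,\qquad\sum_i|c_{N,i}|\,s_i^{-2m}=O(N^m).
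\end{equation}
For non-negative admissible weights, $(A_i)\mapsto(\bigoplus_iA_i^{\oplus c_{N,i}})_N$ is a homomorphism $\fA_s\to\fB$. Taking differences, all admissible weights define maps
\[
\Sigma_c:K_0(\fA_s)\to K_0(\fB),
\]
which are additive in $c$. By (M), they send $K^\at$ into $K^\at$.

\subsection{The index}

Let $D$ be the Dolbeault--Dirac operator of $M$. Let $\Gamma$ be the grading and $p_-=(1-\Gamma)/2$. A family $E=(E_i)$ of Hermitian bundles with connection, of fixed rank, is \emph{$s$-bounded} if its curvature is $O(s^{-2})$. For the twisted operator $D_E$ and $\epsilon>0$, put
\[
G^E_\epsilon=(\Gamma+\epsilon sD_E)^{-1}=(\Gamma+\epsilon sD_E)(1+\epsilon^2s^2D_E^2)^{-1}.
\]
Then $p_-+G^E_\epsilon$ is a projection, namely the graph projection of $\epsilon sD_E^+$.

By finite propagation speed, for each $\eta>0$ the operator $G^E_\epsilon$ is within $\eta$ of one with propagation $C_\eta\epsilon s$. So $G^E_\epsilon\in\fD$. The Lichnerowicz formula gives
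\begin{equation}\label{ELL}
s\|\nabla u\|\le C(\|u\|+s\|D_Eu\|).
\end{equation}
On each cell at scale $\delta s$ choose a radially parallel frame; its connection form is $O(\delta/s)$. Let $Q_\delta\in\fA_s$ be the projection onto the sections that are constant in these frames. By \eqref{ELL} and the Poincar\'e inequality, $\|(1-Q_\delta)G^E_\epsilon\|\le C_\epsilon\delta$. Hence $G^E_\epsilon\in\fA_s$, and we may define the difference class
\[
\ind E=[p_-+G^E_\epsilon]-[p_-]\in K_0(\fA_s).
\]
By norm continuity it does not depend on $\epsilon$.

\begin{lem}\label{IND}
(a) $\ind E$ does not change if the connection is changed by $O(1/s)$ within $s$-bounded families, or if $D$ is replaced by $D'$.

\noindent(b) If $D_E$ has even kernel and its non-zero spectrum has modulus at least $c/s$, then the kernel projection lies in $\fA_s$ and represents $\ind E$.

\noindent(c) If $A,B$ are $s$-bounded line bundles, then
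\[
\sum_{j=0}^m(-1)^j\binom mj\ind(B\otimes A^j)\in K^\at .
\]
\end{lem}

\begin{proof}
(a) Join the connections linearly and use the resolvent identity. Since the spin$^c$ structures agree, $D$ and $D'$ can be joined by a smooth path of spin$^c$ Dirac operators. After conjugation by half-density factors, they act on a fixed $L^2$ space. Along the path \eqref{ELL} holds uniformly, so the resolvent identity shows that $G_1^E$ varies continuously in $\fA_s$.

(b) As $\epsilon\to\infty$, $G^E_\epsilon$ converges uniformly to the kernel projection.

(c) Let $\mathcal C$ be the closure of the algebra of bounded families of functions with Lipschitz constant $O(1/s)$. Let $\mathcal J$ be the ideal of families vanishing on the skeleton. An $s$-bounded $E$ embeds isometrically in a trivial bundle of fixed rank, by a map with covariant derivative $O(1/s)$. To see this, use radial frames on balls of radius comparable to $s$, a partition of unity, and a colouring of the balls by boundedly many colours. So $E$ defines a projection $e$ over $\mathcal C$ and a class $[E]\in K_0(\mathcal C)$.

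We realize the index as a map on $K_0(\mathcal C)$, following Connes--Higson \cite{CH}. Write $\fD_\infty=C_b((0,1],\fD)/C_0((0,1],\fD)$, and similarly for the other algebras. Let $G_\epsilon$ be the operator for the trivial bundle. For $f$ with Lipschitz constant $O(1/s)$ we have $[G_\epsilon,f]=O(\epsilon)$. Therefore
\[
f\mapsto(p_-+G_\epsilon)f\qquad\text{and}\qquad f\mapsto p_-f
\]
are homomorphisms $\mathcal C\to\fD_\infty$ which agree modulo $(\fA_s)_\infty$. Such a pair induces a map on $K$-theory \cite{Cu}. Since $C_0((0,1],\fA_s)$ is contractible, we can follow it by evaluation at $\epsilon=1$ to obtain $\iota:K_0(\mathcal C)\to K_0(\fA_s)$. The operator $D\otimes1$ differs from $D_E\oplus D_{E^\perp}$ by $O(1/s)$. Hence $G_\epsilon e-G^E_\epsilon=O(\epsilon)$, and $\iota[E]=\ind E$.

Suppose that $f$ vanishes within $\delta s$ of the skeleton; such families, with $\delta>0$ arbitrary, are dense in $\mathcal J$. If $G$ has propagation less than $\delta s$, then $Gf=\mathbb E(G)f$. So $G_\epsilon f-\mathbb E(G_\epsilon)f\to0$ as $\epsilon\to0$. On $\mathcal J$ our homomorphisms thus take values in $\fD^\at_\infty$ and agree modulo $(\fA^\at_s)_\infty$. It follows that $\iota$ maps the image of $K_0(\mathcal J)$ into $K^\at$. By exactness, it suffices to show that $[B](1-[A])^m$ vanishes in $K_0(\mathcal C/\mathcal J)$.

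We construct a section $v$ of $A^{\oplus m}$, with Lipschitz constant $O(1/s)$ and with $|v|=1$ on the skeleton, by induction on the dimension of simplices. On a simplex of dimension $j\le2m-1$, rescale and use a radial frame. The boundary values then form a uniformly Lipschitz map from a $(j-1)$-sphere to $S^{2m-1}$. Since $j-1<2m-1$, its image omits a cap of definite size. Stereographic projection and coning extend it with a uniform Lipschitz bound. On the cells, extend by coning in $\C^m$. Over the skeleton, the Koszul map $v\wedge{}+(v\wedge{})^*$ is a unitary isomorphism
\[
B\otimes\Lambda^{\rm even}(A^{\oplus m})\to B\otimes\Lambda^{\rm odd}(A^{\oplus m}).
\]
Its matrix entries lie in $\mathcal C$, which gives the required vanishing.
\end{proof}

\subsection{Comparison modulo atomic classes}

The exponent $1/3$ arises in the following lemma.

\begin{lem}\label{MODAT}
$\Pi$ and $\Pi'$ belong to $\fB$, and $[\Pi]-[\Pi']\in K^\at$.
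\end{lem}

\begin{proof}
Let $I$ be the set of triples $(\kappa,n,t)$, where $\kappa\ge1$ is a power of $2$, $0\le n\le2m\kappa$ is an integer, and $t\in[0,1]$. To such a triple attach the scale $s=\kappa^{-1/2}$ and the bundle $L^n$, with the connection induced by $(1-t)\nabla+t\nabla'$. This family is $s$-bounded; let $\xi$ be its index.

A sequence of integer combinations of triples with admissible weights $c$ has a class $\Sigma_c\xi\in K_0(\fB)$. In \eqref{ADM}, each occurrence of $(\kappa,n,t)$ contributes $\kappa^m$, which we call its \emph{cost}. Consider the relations
\begin{align*}
&(2\kappa,n,t)-(\kappa,n,t),&&n\le2m\kappa,\tag{R1}\\
&\textstyle\sum_j(-1)^j\binom mj(\kappa,n+j\kappa,t),&&n\le m\kappa,\tag{R2}\\
&(\kappa,n,t)-(\kappa,n,t'),&&|t-t'|\le\kappa^{-1/2}.\tag{R3}
\end{align*}
Take the set of all relations of one type as index set. The corresponding combination of indices lies in $K^\at$: for (R1) by independence of $\epsilon$, for (R2) by Lemma \ref{IND}(c), and for (R3) by Lemma \ref{IND}(a). Now apply the maps $\Sigma_c$. We conclude that a sequence of sums of relations has class in $K^\at$, provided that all $\kappa\ge N^{2/3}$ and the total cost is $O(N^m)$.

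Let $k_0$ be the least power of $2$ with $k_0\ge N^{2/3}$, and $k_1$ the least with $k_1>N$. By (A3) and Lemma \ref{IND}(a),(b), the sequences $(k_1,N,0)$ and $(k_1,N,1)$ have classes $[\Pi]$ and $[\Pi']$. We join them by relations.

For a polynomial $F=\sum c_nx^n$, write $(\kappa,F,t)=\sum c_n(\kappa,n,t)$ and $|F|=\sum|c_n|$. Let $F_\kappa$ be the remainder of $x^N$ on division by $(x^\kappa-1)^m$. If $N=q\kappa+b$ with $0\le b<\kappa$, then
\[
F_\kappa=x^b\sum_{j<m}\binom qj(x^\kappa-1)^j .
\]
Thus $F_{k_1}=x^N$, $\deg F_\kappa<m\kappa$, and $|F_\kappa|\le C(N/\kappa)^{m-1}$ for $\kappa\le k_1$. Since $x^\kappa-1$ divides $x^{2\kappa}-1$,
\[
F_{2\kappa}=F_\kappa+(x^\kappa-1)^mS_\kappa,\qquad\deg S_\kappa<m\kappa,\qquad|S_\kappa|\le C|F_{2\kappa}| .
\]
The last bound follows by dividing each monomial of $F_{2\kappa}$ separately.

So (R1) and (R2) take $(2\kappa,F_{2\kappa},t)$ to $(\kappa,F_\kappa,t)$, at cost $O(N^{m-1}\kappa)$. Summing over dyadic $\kappa$, we pass from $(k_1,N,t)$ to $(k_0,F_{k_0},t)$ at cost $O(N^m)$. We do this for $t=0$ and for $t=1$. Finally, $\lceil k_0^{1/2}\rceil$ steps of type (R3) join $(k_0,F_{k_0},0)$ to $(k_0,F_{k_0},1)$. Their cost is
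\[
O\big(k_0^{1/2}\,(N/k_0)^{m-1}\,k_0^m\big)=O(N^{m-1}k_0^{3/2})=O(N^m).\qedhere
\]
\end{proof}

\subsection{Removing the atomic class}

From now on, cells are at scale $r$. The use of flows in the next proof follows Block--Weinberger \cite{BW} and Whyte \cite{Wh}.

\begin{lem}\label{EQ}
$[\Pi]=[\Pi']$ in $K_0(\fB)$.
\end{lem}

\begin{proof}
By Lemma \ref{MODAT}, there are atomic $Q,Q'$ and $V\in\fB$ with $V^*V=\Pi\oplus Q$ and $VV^*=\Pi'\oplus Q'$. For a union of cells $S$, put $q(S)=\rank(1_SQ)$ and $q'(S)=\rank(1_SQ')$. Let $|\partial S|$ be the number of codimension one faces separating $S$ from its complement. We claim that
\begin{equation}\label{HALL}
|q(S)-q'(S)|\le C\nu|\partial S| .
\end{equation}

The $\lambda r$-neighbourhood of $\partial S$ has volume at most $C(1+\lambda)^{2m}r^{2m}|\partial S|$. As $r\ge N^{-1/2}$, (A2) gives
\[
\Tr\big(T(1_S)-T(1_S)^2\big)=\int_S\int_{S^c}|\Pi(x,y)|^2\le C\nu|\partial S| .
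\]
Hence, for fixed $\theta\in(0,1)$, the number of eigenvalues of $T(1_S)$ in $[\theta,1]$ is $\Tr T(1_S)+O(\nu|\partial S|)$. The same holds for $T'$.

Approximate $V$ within $1/10$ by an operator of propagation $\lambda r$. Let $S^+$ be the union of the cells within distance $\lambda r$ of $S$. Both $|\partial S^+|$ and the number of cells in $S^+\setminus S$ are $O(|\partial S|)$. If $v$ is a unit vector in the range of $\Pi\oplus Q$ with $\|1_{S^c}v\|\le1/10$, then $\|1_{(S^+)^c}Vv\|\le1/5$. Apply the min-max principle to the compressions of $1_S$ and $1_{S^+}$, with $\theta=0.99$ and $\theta=0.96$ respectively. This gives
\[
\Tr T(1_S)+q(S)\le\Tr T'(1_S)+q'(S)+C\nu|\partial S| .
\]
The reverse inequality holds by symmetry.

Now $\mu=\mu'$, so $\Pi(x,x)-\Pi'(x,x)=O(N^{m-1})$. Its integral is zero, because $d_N=d'_N$. By the isoperimetric inequality,
\[
|\Tr T(1_S)-\Tr T'(1_S)|\le CN^{m-1}\min(\mu(S),\mu(S^c))\le CN^{m-1}r^{2m-1}|\partial S| .
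\]
The right side is at most $C\nu|\partial S|$, which proves \eqref{HALL}.

By \eqref{HALL} and the integral max-flow min-cut theorem, there is an integer flow between adjacent cells, of size at most $\lceil C\nu\rceil$ across each face, with divergence $q-q'$. Let $Z$ be atomic of rank $(2m+1)\lceil C\nu\rceil$ in each cell. Moving basis vectors along the flow, we get $Q\oplus Z\sim Q'\oplus Z$ by (M). Thus $[Q]=[Q']$.
\end{proof}

\subsection{Cancellation}

\begin{lem}\label{CANCEL}
There is $\delta>0$ with the following property. Let $P,P'\in\fB$ be projections with $P\ge\Pi$, and let $Z$ be atomic of rank at most $\delta\nu$ in each cell. If $P\oplus Z\sim P'\oplus Z$, then $P\sim P'$, after increasing $N_0$.
\end{lem}

\begin{proof}
We first embed a large atomic projection in $\Pi$. Take a maximal $\Lambda N^{-1/2}$-separated set $\{x_a\}\subset M$, and the normalized coherent states $e_{x_a}\in\hcal_N$. For a large fixed $\Lambda$, (A2) and Schur's test show that their Gram matrix is within $1/2$ of the identity. Choose orthonormal vectors $u_a\in\mathbb H$, with $u_a$ supported in a cell containing $x_a$. They span an atomic projection $Y_0$, of rank at least $c_0\nu$ in every cell.

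The map $u_a\mapsto e_{x_a}$, extended by zero, belongs to $\fB$. Indeed, cutting off each $e_{x_a}$ at distance $r$ from $x_a$ changes it by $O(N^{-\infty})$. Its polar part $\Phi\in\fB$ satisfies $\Phi^*\Phi=Y_0$ and $\Phi\Phi^*\le\Pi$.

Let $V^*V=P'\oplus Z$ and $VV^*=P\oplus Z$, and put $Z_1=VZV^*$. Approximate $V^*\Phi$ within $1/10$ by an operator $G$ of propagation $\lambda r$, with $\lambda$ large. Group the cells into blocks, according to the cell at scale $\lambda r$ that contains their barycentre. Each block has at least $c_1\lambda^{2m}$ cells, and at most $C_1\lambda^{2m}$ cells lie within distance $\lambda r$ of it. Here $c_1$ and $C_1$ do not depend on $\lambda$. Set $\delta=c_0c_1/(2C_1)$.

The $u_a$ of a given block span a space of dimension at least $2C_1\delta\nu\lambda^{2m}$. On this space $ZG$ has rank at most $C_1\delta\nu\lambda^{2m}$, and the rank of $Z$ in the block obeys the same bound. So the space contains a subspace annihilated by $ZG$ whose dimension is the rank of $Z$ in the block. Together these subspaces define a projection $Y_1\le Y_0$ with $ZGY_1=0$, and $Y_1\sim Z$ by (M). Then $Y=\Phi Y_1\Phi^*$ satisfies
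\[
Y\le P,\qquad Y\sim Z,\qquad\|Z_1Y\|\le\|ZV^*\Phi Y_1\|\le1/10 .
\]

We finish in the unital algebra $(P\oplus Z)\fB(P\oplus Z)$. Equivalent orthogonal projections are unitarily equivalent, so $Z$ is unitarily equivalent to $Y$. The spectral projection $Y'$ of $(1-Z_1)Y(1-Z_1)$ for $(\frac12,\infty)$ is at distance less than $1$ from $Y$, hence unitarily equivalent to it. It is also orthogonal and equivalent to $Z_1$. Thus $Z$ and $Z_1$ are unitarily equivalent, and $P'\sim1-Z_1\sim1-Z=P$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{MAIN}}

By Lemma \ref{EQ}, $\Pi\oplus Z\sim\Pi'\oplus Z$ for some atomic $Z$. Since $\nu\to\infty$, $Z$ is a sum of a fixed number of atomic projections of rank at most $\delta\nu$ per cell. Cancelling them one at a time by Lemma \ref{CANCEL}, we obtain $V\in\fB$ with $V^*V=\Pi'$ and $VV^*=\Pi$.

Choose $V_0$ of propagation $O(r)$ with $\|V-V_0\|\le1/2$, and put $W=\Pi V_0\Pi'$. The singular values of $W:\hcal'_N\to\hcal_N$ lie in $[\frac12,\frac32]$. Each row and column of the block matrix $(1_\sigma V_01_\tau)$ has boundedly many non-zero entries, and these link cells at distance $O(r)$. Hence $\|[f,V_0]\|\le Cr\Lip f$. By (A2) and Schur's test, $[f,\Pi]$ and $[f,\Pi']$ have norm at most $CN^{-1/2}\Lip f$. Therefore $T(f)W-WT'(f)=\Pi[f,W]\Pi'$ has norm at most $Cr\Lip f$. Lemma \ref{POLAR} now gives a quantization with
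\[
\|R_N(f)\|\le CN^{-1/3}\Lip f .
\]
This completes the proof of Theorem \ref{MAIN}. \qed

\section{\label{AUTS}Automorphisms of the Toeplitz algebra}

\subsection{Proof of Theorem \ref{AUT}(i)}

By (A1), the symbol algebra is $C^\infty(M)((\hbar))$, $\hbar=1/N$, with a bidifferential product. We describe its filtration algebraically.

The units are exactly the elliptic elements. Indeed, let $a$ be a unit of order $0$ with principal symbol $a_0\not\equiv0$. On the open set $\{a_0\ne0\}$, the inverse of $a$ agrees with the local parametrix, so its $\hbar^0$ coefficient is $1/a_0$ there. This coefficient is bounded and $M$ is connected, so $a_0$ has no zero.

The centre is $\C((\hbar))$, since the principal symbol of a central element Poisson commutes with all functions. Its elements of order exactly $0$ are the non-zero ones which have roots of every degree. So an automorphism multiplies orders of central elements by a fixed sign. The sign is $+$, because $1+\hbar$ has order $0$.

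Finally, $a$ has order $\le0$ if and only if $a-z$ is a unit for every central $z$ of positive order. One direction is clear. For the other, let $a$ have positive order. If $a$ is central, take $z=a$. Otherwise write $a=z_0+\hbar^jb+O(\hbar^{j+1})$, where $b$ is the first non-constant coefficient. Take $z=z_0+\hbar^jb(x)$ with $b(x)\neq0$; then $a-z$ is not elliptic. It follows that automorphisms of the symbol algebra preserve the filtration.

Now let $\alpha$ be an automorphism of $\tcal^*$. The minimal central idempotents of $\tcal^*$ are the non-zero $\Pi_N$. So $\alpha$ permutes them, preserving $d_N$. As $d_N$ is eventually strictly increasing, $\alpha$ fixes $\Pi_N$ for large $N$. By the Skolem--Noether theorem,
\begin{equation}\label{SN}
\alpha(A)_N=V_N^{-1}A_NV_N
\end{equation}
for large $N$, with $V_N$ invertible. An element $A$ lies in $\tcal^{-\infty}$ if and only if $\tr(A_NB_N)=O(N^{-\infty})$ for all $B\in\tcal^*$; take $B=A^*$ for the converse. Hence $\alpha$ preserves $\tcal^{-\infty}$. It induces an automorphism of the symbol algebra, and so preserves order.

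\subsection{The commutant}

The next lemma takes the place of \cite[Lemma 3.2]{Z2}.

\begin{lem}\label{COMM}
Suppose that $\|G_N\|\le1$ and $[G_N,T_N(f)]=O(N^{-\infty})$ for every $f\in C^\infty(M)$. Then $G_N=c_N+O(N^{-\infty})$ for some scalars $c_N$.
\end{lem}

\begin{proof}
By Banach--Steinhaus, the hypothesis holds uniformly on bounded subsets of $C^\infty(M)$. For each $x$ take a chart $z$ from a finite atlas, and a cut-off $\zeta$ equal to $1$ on a ball of fixed radius about $x$. Put $w_0=1-\zeta$ and $w_j=\zeta\cdot(z_j-z_j(x))$ for $1\le j\le m$. These functions stay in a bounded set, they are holomorphic near $x$ and vanish at $x$, and $\sum|w_j|^2\ge c\,d(x,\cdot)^2$. Let $e_x$ be the normalized coherent state at $x$. We claim that, uniformly in $x$ and for large $N$,
\begin{equation}\label{VAC}
T(\bar w_j)e_x=O(N^{-\infty}),\qquad\|v\|\le N\sum_j\|T(\bar w_j)v\|\ \text{ for }v\in\hcal_N\cap e_x^\perp .
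\end{equation}

For the first claim, let $u\in\hcal_N$ be a unit vector. By (A3),
\[
(1-\Pi)(w_ju)=N^{-1/2}\psi(N^{-1/2}D_N)\,D_N(w_ju),
\]
where $\psi$ is a fixed smooth function equal to $1/\lambda$ for $|\lambda|\ge c$. The section $D_N(w_ju)$ is bounded in $L^2$ and vanishes near $x$, and $\hat\psi$ decays rapidly at infinity. By finite propagation speed, the left side is $O(N^{-\infty})$ in $L^2$ near $x$. It is holomorphic there, so its value at $x$ is $O(N^{-\infty})$. Thus $(T(w_j)u)(x)=O(N^{-\infty})$, and the claim follows by taking adjoints.

If the second claim fails, there is a subsequence of points $x_N\to x$ and unit vectors $v_N$ with $v_N(x_N)=0$ and $\|T(\bar w_j)v_N\|\le1/N$. Since $T(|w_j|^2)=T(w_j)T(\bar w_j)+O(1/N)$, we get $\int d(x_N,\cdot)^2|v_N|^2=O(1/N)$. Rescale by $\sqrt N$ about $x_N$. By this moment bound, the reproducing formula and (A2), a subsequence converges to a unit vector $v$ of Bargmann--Fock space, with $v(0)=0$. Passing to the limit in $\sqrt N\,T(\bar w_j)v_N\to0$ gives $P_x(\bar z_jv)=0$ for $1\le j\le m$. So $v$ is killed by all annihilation operators, and is a multiple of the Gaussian. This contradicts $v(0)=0$.

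Put $\sigma(x)=\langle Ge_x,e_x\rangle$. Applying \eqref{VAC} to $v=Ge_x-\sigma(x)e_x$ gives $Ge_x=\sigma(x)e_x+O(N^{-\infty})$. Likewise $G^*e_y=\overline{\sigma(y)}e_y+O(N^{-\infty})$. Hence $(\sigma(x)-\sigma(y))\langle e_x,e_y\rangle=O(N^{-\infty})$. By (A2), $|\langle e_x,e_y\rangle|\ge c$ when $d(x,y)\le N^{-1/2}$. Chaining such pairs gives $\sigma=c_N+O(N^{-\infty})$. Finally, the squared Hilbert--Schmidt norm of $G-c_N$ is $\int\|(G-c_N)e_x\|^2\,\Pi(x,x)\,d\mu=O(N^{-\infty})$.
\end{proof}

\subsection{Proof of Theorem \ref{AUT}(ii)}

By (i), $\alpha$ induces an automorphism of $\tcal^0/\tcal^{-1}=C^\infty(M)$, which is composition with a diffeomorphism $\chi$. By \eqref{SN}, $\alpha$ commutes with multiplication by $N$. So $\chi$ preserves Poisson brackets, and by Proposition \ref{HOL} it preserves holonomy. Replacing $V_N$ by $U_{\chi,N}^{-1}V_N$, we may assume that $\alpha$ preserves principal symbols.

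We now correct $\alpha$ order by order. The scheme is that of \cite{DS,Z2}, with Lemma \ref{TRACE} replacing the hypothesis on $H^1$. Suppose that, for some $k\ge0$ and all $f$,
\[
\alpha(T(f))=T(f)+N^{-k-1}T(\delta f)\mod\tcal^{-k-2}.
\]
Applying $\alpha$ to products and commutators shows that $\delta$ is a derivation of both the pointwise product and the Poisson bracket. Hence $\delta f=\theta(X_f)$ for a closed complex one-form $\theta$.

Take $\gamma$, $f$, $\Omega$ as in Lemma \ref{TRACE}, and $\varphi$ with $\int\varphi a\,d\mu\ne0$. On $\Omega$ we have $\langle\delta f\rangle=\int_\gamma\theta$. By \eqref{SN},
\[
\tr\big(\alpha(T(\varphi))e^{-iN\alpha(T(f))}\big)=\tr\big(T(\varphi)e^{-iNT(f)}\big).
\]
If $k=0$, Lemma \ref{TRACE}(a) gives $\int_\gamma\theta\in2\pi\Z$ for all $\gamma$. So $i\theta=du/u$ for a nowhere vanishing function $u$, and we put $B_0=T(u)$. If $k\ge1$, Lemma \ref{TRACE}(b) gives $\int_\gamma\theta=0$ for all $\gamma$. So $\theta=db$, and we put $B_k=1+iN^{-k}T(b)$. In both cases (A1) shows that, for all $f$,
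\[
B_k^{-1}T(f)B_k=T(f)+N^{-k-1}T(\theta(X_f))\mod\tcal^{-k-2}.
\]
Thus $B_k\alpha(\cdot)B_k^{-1}$ satisfies the hypothesis with $k+1$ in place of $k$.

By Borel summation of $\cdots B_2B_1B_0$, there is an elliptic $B\in\tcal^0$ such that $G=VB^{-1}$ satisfies $G^{-1}T(f)G-T(f)\in\tcal^{-\infty}$ for all $f$. Rescale $V_N$ so that $\|G_N\|=1$. Then $[G,T(f)]=O(N^{-\infty})$. Lemma \ref{COMM} gives $G_N=c_N+O(N^{-\infty})$, with $|c_N|\to1$. So $c_N^{-1}V_N$ is an elliptic element of $\tcal^0$, as required.

If $\alpha$ commutes with adjoints, then $B_NB_N^*$ is scalar for the operator $B$ in the statement. We may then replace $B$ by $(BB^*)^{-1/2}B$. \qed

\section{\label{EX}Examples}

\subsection{Torus maps}

On a principally polarized torus, a non-zero Kronecker translation is symplectic and isotopic to the identity, but it changes the holonomy \cite[Proposition 5.1]{Z2}. By Theorem \ref{MAIN} it is quantizable with remainder $O(N^{-1})$, and no choice of unitary operators gives a two-term Egorov formula. The same holds for every symplectic map of a surface that changes the holonomy. This accounts for the phenomenon seen in \cite{MR}.

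On the standard four-torus, consider the shear
\[
(x_1,\xi_1,x_2,\xi_2)\mapsto(x_1+\sin2\pi x_2,\ \xi_1,\ x_2,\ \xi_2).
\]
It preserves volume and is isotopic to the identity, but it is not symplectic. Its optimal remainder has order exactly $N^{-1/3}$.

\subsection{Enriques surfaces}

Let $F$ be an Enriques surface with a positive Hermitian line bundle $L_0$. The canonical bundle $K_F$ has a flat metric, and $c_1(K_F)$ is a non-zero class of order two. So $L_0$ and $L_1=L_0\otimes K_F$ quantize the same K\"ahler form. By Kodaira vanishing and Riemann--Roch, their Hilbert spaces have equal dimensions. By Theorem \ref{MAIN}(i), the two quantizations are not conjugate even up to $o(1)$. This disproves \cite[Conjecture 1.10]{IKP1}.

Now take $M=F\times F$ and $L=L_0\boxtimes L_1$, and let $\chi$ exchange the factors. Then $H^1(M,\C)=0$ and $\chi$ is a holomorphic isometry, but $\chi^*c_1(L)\ne c_1(L)$. So this symplectic map is not quantizable with remainder $o(1)$. On the other hand, the Berezin--Toeplitz product depends only on the local K\"ahler geometry, so $\chi$ induces an order preserving automorphism of $\tcal^*/\tcal^{-\infty}$. This automorphism is not conjugation by a Toeplitz Fourier integral operator on $M$. The hypothesis $H^1(M,\C)=0$ of \cite[Theorem 1.6(ii)]{Z2} is therefore not sufficient.

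\section{Appendix}

We state here the standard results used above.

\medskip
\noindent(A1) \emph{Symbol calculus} \cite{BG,BMS,Ch1,MM1}. We have $\|T_N(f)\|\le\|f\|_\infty$ and $\|T_N(f)\|\to\|f\|_\infty$. There are bidifferential operators $C_j$, determined locally by the K\"ahler structure, such that
\[
T(f)T(g)\sim\sum_jN^{-j}T(C_j(f,g))
\]
uniformly on bounded subsets of $C^\infty(M)$. Here $C_0(f,g)=fg$ and $C_1(f,g)-C_1(g,f)=-i\{f,g\}$. For real $f$, $C_1(f,f)=-\frac12|df|^2$. Every formal symbol is realized, and elliptic operators are invertible for large $N$ with Toeplitz inverse. For real $f$ with flow $\phi_t$, and bounded $t$,
\[
e^{itNT(f)}T(g)e^{-itNT(f)}=T(g\circ\phi_t)+O(N^{-1}).
\]

\medskip
\noindent(A2) \emph{The Szeg\"o kernel} \cite{BSZ,MM1,MM2}. Uniformly on $M$,
\[
\Pi_N(x,x)=(N/2\pi)^m+O(N^{m-1}),\qquad|\Pi_N(x,y)|\le CN^me^{-c\sqrt N\,d(x,y)} .
\]
In geodesic coordinates at $x$ and a radially parallel unitary frame, $N^{-m}\Pi_N(u/\sqrt N,v/\sqrt N)$ converges to the kernel of the Bargmann--Fock projection $P_x$ of $T_xM$. The convergence is locally uniform in $(u,v)$ and uniform in $x$.

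\medskip
\noindent(A3) \emph{The spectral gap} \cite{MM1}. The operator $D_N=\sqrt2(\bar\partial+\bar\partial^*)$ on $L^N$-valued $(0,*)$-forms is the canonical spin$^c$ Dirac operator twisted by $L^N$. For large $N$ its kernel is $\hcal_N$, and its non-zero eigenvalues have modulus at least $c\sqrt N$.

\medskip
\noindent(A4) \emph{The propagator} \cite[Theorem 1.1]{CL}. For real $f$ with flow $\phi_t$,
\[
e^{-itNT(f)}(\phi_t(x),x)=(N/2\pi)^m\,a_t(x)\,[\phi_t^L(x)]^{\otimes N}+O(N^{m-1}),
\]
uniformly in $x$. Here $a_t$ is smooth and nowhere zero. The prequantum lift $\phi^L_t$ is parallel transport along the flow multiplied by $e^{-itf}$, and it preserves the connection.

\medskip
\noindent(A5) \emph{Quantum maps} \cite{BG,Z1,Ch2}. If $\chi$ lifts to an isomorphism $L'\to L$ of Hermitian bundles with connection, then $U_{\chi,N}$ is unitary for large $N$. Conjugation by it is an order preserving isomorphism of the Toeplitz algebras (for large $N$), which acts on principal symbols by $f\mapsto f\circ\chi$.

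\end{document}
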